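# Brolin's theorem and its converse for semigroups of rational maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Londhe showed that, under two restrictions, the Dinh–Sibony measure of a finitely generated polynomial semigroup is an equilibrium measure in an external field. We extend this to random rational maps, with necessary and sufficient conditions for the field to be continuous or Hölder continuous. For finitely many generators we determine exactly when the field can be dispensed with. This extends the converse of Brolin's theorem, due to Lopes and Okuyama–Stawiska, from one map to semigroups. We also find the optimal Hölder exponent in the absence of overlaps, prove exponential equidistribution of the preimages of every non-exceptional point, and prove Londhe's conjecture on the vanishing of the field.

## 1. Introduction

### Setting

Put $\ell(z)=\frac12\log(1+|z|^2)$ and $dd^c=\Delta/2\pi$. Then $\omega=dd^c\ell$ is the spherical probability measure on $\widehat{\mathbb C}$. The chordal distance is $[x,y]=|x-y|e^{-\ell(x)-\ell(y)}\le1$. Balls $B(x,r)$, Hölder continuity and the derivative norm $\|g'\|$ refer to this metric. A probability measure $\nu$ has a *continuous potential* if $\nu=\omega+dd^c\psi$ with $\psi\in C(\widehat{\mathbb C})$.

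Let $\tau$ be a Borel probability measure on the space of non-constant rational maps, with
$$1<d:=\int\deg g\,d\tau(g)<\infty .$$
Let $S$ be the semigroup generated by $\operatorname{supp}\tau$ and let $J$ be its Julia set. Recall that $g^{-1}(J)\subset J$ for $g\in S$ [HM]. The *exceptional set* $\mathcal E$ consists of the points with finite backward orbit under $S$. Define
$$T\nu=\frac1d\int g^*\nu\,d\tau(g),\qquad P\psi=\int\psi\circ g\,d\tau(g),$$
where pull-backs count multiplicity.

The *finite case* is $\tau=\sum_{i=1}^Np_i\delta_{g_i}$ with all $p_i>0$. A word $w=(i_1,\dots,i_n)$ then has length $|w|=n$, map $g_w=g_{i_n}\circ\dots\circ g_{i_1}$ and weight $p_w=p_{i_1}\cdots p_{i_n}$. For $p_i=1/N$, the measure $\mu=\lim T^n\omega$ is the Dinh–Sibony measure [DS].

### Best previous results

1. **Weighted equilibrium.** Londhe [L1] takes polynomials $g_1,\dots,g_N$ with equal weights. He requires the affine generators to be expanding, and he excludes a family of monomial semigroups. His main theorem says that $\mu$ is the equilibrium measure of $J$ in the external field $G_a^*|_J$, for $a$ outside an unspecified polar set. Here $G_a^*$ is the upper semicontinuous regularization of
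$$G_a(z)=\limsup_{n\to\infty}d^{-n}\sum_{|w|=n}p_w\log|g_w(z)-a|.$$
He conjectures that the field is non-zero exactly when some point of $J$ has an unbounded orbit. He proves one implication. He proves the other, and a strict lower bound for $\operatorname{cap}J$, under extra hypotheses.

2. **Regularity and support.** Dinh and Wu [DW] proved a logarithmic modulus of continuity for the potentials of Dinh–Sibony measures of correspondences. This already supplies the continuity missing in [L1] for the monomial family. Hölder continuity for a single map is classical; see [G]. For the support of $\mu$ in the finite case see [Bo, Su, L2].

3. **Equidistribution.** Dinh and Sibony [DS] show that $T^n\delta_a\to\mu$ for $a$ outside a polar set. Boyd [Bo] and Sumi [Su] prove convergence for all $a\notin\mathcal E$, under hypotheses restricting the Möbius elements and the position of $\mathcal E$; see also [SS]. For a single map, exponential rates are known at every non-exceptional point [DO]; see also [E].

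4. **Converse of Brolin's theorem.** For one polynomial, $\mu$ is the classical equilibrium measure of $J$ [Br]. For one rational map $f$ with $\infty\notin J$, this holds if and only if $f\circ f$ is a polynomial. That is due to Lopes [Lo] when $f(\infty)=\infty$, and to Okuyama and Stawiska [OS] in general. I know of no such result for semigroups.

### New results

**Theorem A.** *The operator $T$ fixes a probability measure with continuous potential if and only if $T\omega=\omega+dd^cu$ for some $u\in C(\widehat{\mathbb C})$. Suppose this holds, and put*
$$v=\sum_{n\ge0}d^{-n}P^nu,\qquad G=\ell+v,\qquad F=v(\infty).$$

*(a) The only such fixed measure is $\mu=\omega+dd^cv=\lim T^n\omega$, and $\operatorname{supp}\mu=J$.*

*(b) We have $\int\log\frac1{|z-t|}\,d\mu(t)+G(z)=F$ on $\mathbb C$. Among all probability measures on $\mathbb C$, $\mu$ is the unique minimizer of*
$$I_G(\nu)=\iint\Big(\log\frac1{|x-y|}+G(x)+G(y)\Big)d\nu(x)\,d\nu(y).$$
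*In particular, $\mu$ is the equilibrium measure of $J\cap\mathbb C$ in the external field $G$.*

*(c) The function $v$ is Hölder continuous if and only if $u$ is (possibly with a different exponent).*

Degrees may be unbounded, Möbius elements are unrestricted, and $J$ may contain $\infty$. In the finite case the hypothesis always holds. Indeed, writing $g_i=A_i/B_i$ in lowest terms, we may take the smooth function
$$u=\frac1{2d}\sum_ip_i\log(|A_i|^2+|B_i|^2)-\ell.\tag{1}$$

The next theorem says when no external field is needed.

**Theorem B.** *In the finite case, suppose $\infty\notin J$. Then $\mu$ is the classical equilibrium measure of $J$ if and only if one of the following holds.*

*(i) All $g_i$ are polynomials, those of degree at least 2 have the same Julia set, and the affine ones map this set onto itself.*

*(ii) After one affine conjugation, $g_i(z)=c_iz^{\pm\deg g_i}$ with $|c_i|=1$ for every $i$.*

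Theorem B fails for infinitely many generators, even for quadratic polynomials (Example 4).

In the finite case define
$$\Theta_n(\alpha)=\sup_z\sum_{|w|=n,\ g_w(z)\in J}p_w\|g_w'(z)\|^\alpha,\qquad
\alpha_*=\sup\{\alpha\in(0,1]:\Theta_n(\alpha)<d^n\text{ for some }n\}.$$
Then $\alpha_*>0$, since $\Theta_1(\alpha)\le\max_{i,z}\|g_i'(z)\|^\alpha$. Let $K_n=\sup_z\#\{w:|w|=n,\ g_w(z)\in J\}$. If the sets $g_i^{-1}(J)$ are pairwise disjoint, then $K_n=1$. Let $\delta(a)$ be the chordal distance from $a$ to $\mathcal E$, with $\delta\equiv1$ if $\mathcal E=\emptyset$.

**Theorem C.** *Consider the finite case.*

*(a) The function $v$ is $\alpha$-Hölder for every $\alpha<\alpha_*$. If $K_n^{1/n}\to1$, it is not $\alpha$-Hölder for any $\alpha\in(\alpha_*,1]$.*

*(b) There are $C>0$ and $\rho<1$ such that, for all $a\notin\mathcal E$, $n\ge1$ and $\varphi\in C^2(\widehat{\mathbb C})$,*
$$|\langle T^n\delta_a-\mu,\varphi\rangle|\le C\Big(\rho^n+d^{-n}\log\frac1{\delta(a)}\Big)\|\varphi\|_{C^2}.$$
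*For $a\in\mathcal E$, the measures $T^n\delta_a$ do not converge to $\mu$.*

For comparison, in the setting of [L1] let $M=\max_i\max_J|g_i'|$ and $\lambda=\log d/\log M$. The main estimate there is $\mu(B(z,r))\lesssim r^{\lambda/2\kappa}$ for some integer $\kappa\ge1$. Since $\Theta_n(\alpha)\lesssim M^{n\alpha}$, Theorem C and (3) below give every exponent less than $\min(1,\lambda)$.

The following corollary contains the main theorem, the capacity bound and the conjecture of [L1]. Write $\Lambda(g)$ for the leading coefficient of $g$.

**Corollary D.** *Let $g_1,\dots,g_N$ be any non-constant polynomials, not all affine, with any weights $p_i>0$ of sum 1. Take $B_i=1$ in (1).*

*(a) We have $G=\lim d^{-n}\sum_{|w|=n}p_w\log^+|g_w|$ uniformly on $\mathbb C$, and $F=(d-1)^{-1}\sum p_i\log|\Lambda(g_i)|$. For $a\in\mathbb C$, $G_a^*=G$ if and only if $a\notin\mathcal E$.*

*(b) We have $G\ge0$, and $G(z)=0$ if and only if the $S$-orbit of $z$ is bounded. In particular, Londhe's conjecture holds for every finite generating set.*

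*(c) The following are equivalent: $G=0$ on $J\cap\mathbb C$; $G$ is constant on $J\cap\mathbb C$; condition (i) of Theorem B.*

*(d) If $\infty\notin J$, then*
$$\operatorname{cap}J\ \ge\ \exp\Big(-F+\int G\,d\mu\Big)\ \ge\ e^{-F}.$$
*Both inequalities are equalities under (i), and both are strict otherwise.*

**Sources of the methods.** The series for $v$ is the standard Green function construction [G]; averaged versions appear in [FW]. Proving equidistribution through volume estimates goes back to Fornæss–Sibony and Favre–Jonsson [FJ]. The proofs in [Lo, OS] use complete invariance of $J$ to place it on a lemniscate. Complete invariance fails for semigroups. We replace it by a local argument at a point where the fewest sets $g_i^{-1}(J)$ overlap.

Besides standard facts from complex dynamics and potential theory [R], we use the following result.

**Theorem ES** (Eremenko–van Strien [ES, Corollary 1 and the paragraph after it]; see also [BE]). *Let $f$ be rational of degree at least 2. If a non-empty relatively open subset of $J(f)$ lies in a smooth curve, then $J(f)$ lies in a circle of $\widehat{\mathbb C}$.*

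## 2. Proof of Theorem A

For continuous $\psi$ we have $g^*(dd^c\psi)=dd^c(\psi\circ g)$. So a probability measure $\nu=\omega+dd^c\psi$ satisfies
$$T\nu=T\omega+d^{-1}dd^cP\psi.\tag{2}$$
Test $\nu=\omega+dd^c(\psi-\psi(x))$ against a cutoff that equals 1 on $B(x,r)$, is supported in $B(x,2r)$, and has Laplacian $O(r^{-2})$. This gives
$$\nu(B(x,r))\le C\big(r^2+\operatorname{osc}_{B(x,2r)}\psi\big).\tag{3}$$
In particular, $\nu$ has no atoms.

### Existence and uniqueness

If $T\nu=\nu$, then (2) gives $T\omega=\omega+dd^c(\psi-d^{-1}P\psi)$.

Conversely, suppose $T\omega=\omega+dd^cu$ with $u$ continuous. Since $\|P\psi\|_\infty\le\|\psi\|_\infty$ and $d>1$, the sums $v_n=\sum_{k<n}d^{-k}P^ku$ converge uniformly to $v$, and
$$v=v_n+d^{-n}P^nv.\tag{4}$$
For any probability measure $\nu=\omega+dd^c\psi$ with $\psi$ continuous, (2) gives
$$T^n\nu=\omega+dd^c(v_n+d^{-n}P^n\psi)\longrightarrow\omega+dd^cv=\mu.\tag{5}$$
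Thus $\mu$ is a probability measure. It is fixed by (2) and (4), and it is unique by (5).

### Support

Choose $f\in S$ of degree at least 2. Its measure of maximal entropy $\mu_f$ has a continuous potential and is supported in $J(f)\subset J$. By backward invariance, every $T^n\mu_f$ is supported in $J$. By (5), so is $\mu$.

Let $O=\widehat{\mathbb C}\setminus\operatorname{supp}\mu$. The map $g\mapsto g^*\mu$ is weakly continuous, so $\{g:g^*\mu(O)>0\}$ is open. This set is $\tau$-null because $T\mu(O)=0$. Hence every $g\in\operatorname{supp}\tau$ satisfies $\mu(g(O))\le g^*\mu(O)=0$, and so $g(O)\subset O$. The support of $\mu$ is infinite, so Montel's theorem gives $O\cap J=\emptyset$.

This proves (a). Since $\mu$ has no atoms, $J$ has no isolated points.

### Energy

Let $W(x)=\int\log[x,y]\,d\mu(y)$. Both $W$ and $v$ are locally the sum of a subharmonic function and a smooth function, and $dd^cW=\mu-\omega=dd^cv$. So $W-v$ is constant on $\widehat{\mathbb C}$. In particular, $\int\ell\,d\mu=-W(\infty)$ is finite, and
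$$\int\log|x-y|\,d\mu(y)=W(x)+\ell(x)-W(\infty)=G(x)-F.$$

The integrand of $I_G$ equals $\log\frac1{[x,y]}+v(x)+v(y)$, which is bounded below. Put $\mathcal I(\nu,\nu')=\iint\log\frac1{[x,y]}\,d\nu\,d\nu'$. Then $\mathcal I(\nu,\mu)=-\int W\,d\nu$ is always finite. As $W-v$ is constant,
$$I_G(\nu)-I_G(\mu)=\mathcal I(\nu,\nu)-2\mathcal I(\nu,\mu)+\mathcal I(\mu,\mu).$$
For $0\le t\le1$ we have $\log\frac1t=\frac12\int_0^\infty(e^{-st^2}-e^{-s})\frac{ds}s$, with non-negative integrand. By Tonelli's theorem, the last display equals
$$\frac12\int_0^\infty\Big(\iint e^{-s[x,y]^2}\,d(\nu-\mu)(x)\,d(\nu-\mu)(y)\Big)\frac{ds}s .$$
The chordal distance is the Euclidean distance on a sphere in $\mathbb R^3$, and a Gaussian has a strictly positive Fourier transform. So the inner integral is positive unless $\nu=\mu$. This proves (b).

### Hölder continuity

**Lemma 1.** *Let $\nu$ be a probability measure on $\widehat{\mathbb C}$ without atoms. There is a constant $C_0$ with the following property. If $g$ is a non-constant rational map, $0<r\le1$ and $g^*\nu(B(x,r))\le\frac12$, then*
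$$[g(x),g(y)]\le C_0r^{-1}[x,y]\quad\text{for all }y\in\widehat{\mathbb C}.$$

*Proof.* Choose $s>0$ such that every ball of radius $s$ has $\nu$-measure less than $\frac14$. The complement of $g(B(x,r))$ has measure at least $\frac12$. So it contains three points at mutual distances at least $s$.

Rotate the source so that $x=0$. Then $\zeta\mapsto g(r\zeta)$ omits three $s$-separated values on the unit disc. All meromorphic functions with this property form a normal family, by Montel's theorem and compactness of the set of such triples. By Marty's criterion, their spherical derivatives are uniformly bounded on $|\zeta|\le\frac12$. This proves the claim for $|y|\le r/2$. For the other $y$, use $[0,y]\ge r/4$ and $[g(0),g(y)]\le1$. ∎

Suppose that $u$ or $v$ is $\beta$-Hölder, where $0<\beta\le1$. Take $\nu=\omega$ in the first case and $\nu=\mu$ in the second. In both cases (3) gives $T\nu(B(x,r))\le Cr^\beta$.

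Fix $x\ne y$ and let $Y(g)=[g(x),g(y)]/[x,y]$. For $t\ge C_0$, Lemma 1 and Markov's inequality give
$$\tau(Y>t)\le\tau\big(g^*\nu(B(x,C_0/t))>\tfrac12\big)\le2d\cdot T\nu(B(x,C_0/t))\le C't^{-\beta}.$$
Hence $\int Y^{\beta/2}d\tau\le C''$, uniformly in $x$ and $y$. By Jensen's inequality, for small $\alpha\in(0,\beta/2]$,
$$\int Y^\alpha d\tau\le(C'')^{2\alpha/\beta}<d .$$
So $d^{-1}P$ is a strict contraction for the $\alpha$-Hölder seminorm. Now (c) follows from $v=\sum d^{-n}P^nu$ and $u=v-d^{-1}Pv$. ∎

## 3. Proof of Theorem B

### Sufficiency

Under (i), let $\nu$ be the equilibrium measure of the common Julia set. Then $g_i^*\nu=(\deg g_i)\nu$ for every $i$. For non-affine $g_i$ this is Brolin's theorem, and for affine $g_i$ it follows from uniqueness of the equilibrium measure. Under (ii), the same identity holds for normalized arc length $\nu$ on the unit circle.

In both cases $\nu$ has a continuous potential and $T\nu=\nu$. Theorem A gives $\mu=\nu$ and $J=\operatorname{supp}\nu$.

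### Necessity

Suppose $\mu$ is the equilibrium measure of $J$. Let $V(z)=\int\log|z-t|\,d\mu(t)$, which is continuous by Theorem A. By Frostman's theorem, $V$ is constant $\mu$-almost everywhere. Hence it is constant on $\operatorname{supp}\mu=J$.

Let $\Omega$ be the unbounded component of $\mathbb C\setminus J$. An equilibrium measure is supported on the outer boundary, so $J=\partial\Omega$.

Write $g_i=A_i/B_i$ in lowest terms with $B_i$ monic. Put
$$J_i=g_i^{-1}(J)\subset J,\qquad V_i(z)=\int\log|z-t|\,d(g_i^*\mu)(t).$$
Since $g_i(\infty)\notin J$, the polynomial $A_i-yB_i$ has degree exactly $\deg g_i$ for every $y\in J$. Factor it and integrate $\log|A_i(z)-yB_i(z)|$ against $d\mu(y)$. Away from the poles of $g_i$, this gives the first identity below. The second follows from $T\mu=\mu$.
$$V_i=V\circ g_i+\log|B_i|+\text{const},\qquad d\cdot V=\sum_ip_iV_i.\tag{6}$$

**Step 1. A point of least overlap.** For $z\in J$ let $I(z)=\{i:z\in J_i\}$. Choose $x_0\in J$ minimizing $\#I(x_0)$, and put $I=I(x_0)$. Define the positive measure
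$$\eta=\sum_{j\notin I}p_j\,g_j^*\mu+\sum_{i\in I}p_i\sum_{B_i(b)=0}\delta_b ,$$
where zeros are counted with multiplicity. Let $H(z)=\int\log|z-t|\,d\eta(t)$.

Choose a disc $U$ centred at $x_0$ that meets no $J_j$ with $j\notin I$ and contains no pole of any $g_i$ with $i\in I$. Then $H$ is harmonic on $U$. For $z\in J\cap U$ we have $I(z)\subset I$, so $I(z)=I$ by minimality. Thus $g_i(J\cap U)\subset J$ for all $i\in I$. By (6),
$$H=d\cdot V-\sum_{i\in I}p_i\,V\circ g_i+\text{const}\quad\text{on }U.$$
Hence *$H$ is constant on $J\cap U$.*

**Step 2. If $\eta=0$, then (i) holds.** In this case $I=\{1,\dots,N\}$ and every $g_i$ is a polynomial. By minimality, $I(z)=I$ for all $z\in J$. So $g_i^{-1}(J)=J$, and hence $g_i(J)=J$, for every $i$.

Suppose $\deg g_i\ge2$. Its basin of infinity is connected and misses the compact invariant set $J$. The boundary of this basin is $J(g_i)\subset J$. So the finite part of the basin is $\Omega$, and $J(g_i)=\partial\Omega=J$. This is (i).

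From now on assume $\eta\ne0$. Then *$H$ is not constant on $U$.* Indeed, $U\cup\Omega$ is connected because $x_0\in\partial\Omega$. The function $H$ is harmonic there outside a finite set, and $H(z)\to+\infty$ as $z\to\infty$.

**Step 3. $J$ lies in a circle of $\widehat{\mathbb C}$.** Fix $f\in S$ of degree at least 2. The family $S$ is not normal on $U$, so by Montel's theorem $g(U)$ meets $J(f)$ for some $g\in S$. The intersection is uncountable, while $g'$ and $\nabla H$ have only countably many zeros in $U$. So we can choose $x\in U$ with
$$y:=g(x)\in J(f),\qquad g'(x)\ne0,\qquad\nabla H(x)\ne0 .$$
By backward invariance, $x\in J$.

Take a small neighbourhood $U'\subset U$ of $x$ on which $g$ is injective and $\{H=H(x)\}$ is a non-singular analytic arc. Let $U''=g(U')$, and let $\gamma$ be the image of this arc under $g$. Backward invariance and Step 1 give
$$J\cap U''\subset g(J\cap U')\subset\gamma .$$
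By Theorem ES, $J(f)$ lies in a circle $\Gamma$. The set $\gamma\cap\Gamma$ accumulates at $y$, so the two analytic curves agree near $y$. After shrinking $U''$, we have $J\cap U''\subset\Gamma$.

Let $\sigma$ be the reflection in $\Gamma$. If a rational map $h$ sends infinitely many points of $\Gamma$ into $\Gamma$, then $h=\sigma\circ h\circ\sigma$ by the identity theorem. In particular $h(\Gamma)\subset\Gamma$. This applies to $f$.

By Montel's theorem, all but at most two points of $J$ have the form $f^n(z)$ with $z\in U''$. Such a $z$ lies in $J\cap U''\subset\Gamma$, so $f^n(z)\in\Gamma$. Since $J$ has no isolated points, $J\subset\Gamma$.

Each $g_i$ maps the infinite set $J_i\subset\Gamma$ into $\Gamma$. So each $g_i$ commutes with $\sigma$.

**Step 4. Reflection.** The function $\widetilde H=H+H\circ\sigma$ is harmonic near $x_0$. It is constant on $J\cap U$, which accumulates at $x_0$. So it is constant on an arc of $\Gamma$ through $x_0$. By symmetry, its normal derivative vanishes on this arc. Hence the holomorphic function $\partial\widetilde H/\partial z$ vanishes on the arc, and $\widetilde H$ is constant near $x_0$.

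Suppose $\Gamma$ is a line. Then $\sigma$ is a Euclidean isometry that permutes the poles of each $g_i$, preserving multiplicities. The non-atomic part of $\eta$ lies on $\Gamma$. So $\eta$ is $\sigma$-invariant and $\widetilde H=2H$. This contradicts the fact that $H$ is not constant on $U$.

So, after an affine conjugation, $\Gamma$ is the unit circle and $\sigma(z)=1/\bar z$. The function $\widetilde H$ is harmonic on $\{|z|>1\}$ outside a finite set, so it is constant there. On the other hand,
$$\widetilde H(z)=\big(\eta(\mathbb C)-\eta(\{0\})\big)\log|z|+O(1)\qquad(z\to\infty).$$
Therefore $\eta$ is concentrated at $0$. It follows that $I=\{1,\dots,N\}$ and that all poles of every $g_i$ lie in $\{0,\infty\}$. Since $g_i$ commutes with $\sigma$, so do all its zeros. Thus $g_i=c_iz^{\pm\deg g_i}$, and $|c_i|=1$ because $g_i(\Gamma)\subset\Gamma$. This is (ii). ∎

## 4. Proof of Theorem C

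### The Hölder exponent

Suppose $\alpha\in(0,1]$ and $\Theta_n(\alpha)<d^n$. Choose $\theta\in(d^{-n},1)$ with $\Theta_n(\alpha)<\theta d^n$. For $\varepsilon>0$ put
$$h_\varepsilon=\sup_{x,y}\frac{|v(x)-v(y)|}{[x,y]^\alpha+\varepsilon}<\infty .$$
The function $v_n$ is smooth. The function $v$ is smooth off $J$, where $dd^cv=-\omega$. So each $z\in\widehat{\mathbb C}$ has a neighbourhood on which the words of length $n$ behave as follows.

- If $g_w(z)\notin J$, then $v\circ g_w$ is Lipschitz.
- The remaining $g_w$ have Lipschitz constants $L_w$ with $\sum p_wL_w^\alpha\le\theta d^n$.

By compactness and (4), there are $r,C>0$, independent of $\varepsilon$, such that
$$|v(x)-v(y)|\le C[x,y]+\theta h_\varepsilon([x,y]^\alpha+\varepsilon)$$
whenever $[x,y]<r$. As $v$ is bounded, this holds for all $x,y$ after enlarging $C$. Hence $h_\varepsilon\le C/(1-\theta)$. Letting $\varepsilon\to0$ shows that $v$ is $\alpha$-Hölder.

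Conversely, suppose $v$ is $\alpha$-Hölder with $\alpha\le1$. By (3), $\mu(B(z,r))\le Cr^\alpha$. Let $|w|=n$ and $L=\|g_w'(z)\|$. Let $C_0$ be the constant of Lemma 1 for $\nu=\mu$.

If $L\ge2C_0$, the lemma forces $g_w^*\mu(B(z,2C_0/L))>\frac12$. Since $\mu=T^n\mu\ge p_wd^{-n}g_w^*\mu$, we obtain
$$p_wd^{-n}L^\alpha\le C_1,$$
with $C_1$ independent of $w$ and $z$. After enlarging $C_1$, this also holds when $L<2C_0$.

For $0<\beta<\alpha$ it follows that $p_wd^{-n}L^\beta\le C_1^{\beta/\alpha}d^{-n(1-\beta/\alpha)}$. Therefore
$$d^{-n}\Theta_n(\beta)\le C_1^{\beta/\alpha}K_n\,d^{-n(1-\beta/\alpha)} .$$
If $K_n^{1/n}\to1$, this tends to 0. Hence $\alpha\le\alpha_*$, which proves (a).

### Equidistribution

Since $S$ contains a map of degree at least 2, we have $\#\mathcal E\le2$. Each $g\in S$ is surjective and satisfies $g^{-1}(\mathcal E)\subset\mathcal E$, so $g^{-1}(\mathcal E)=\mathcal E$. For $a\in\mathcal E$, the measures $T^n\delta_a$ stay on $\mathcal E$ and cannot converge to the non-atomic measure $\mu$.

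Put $X=\widehat{\mathbb C}\setminus\mathcal E$. For $g\in S$, let $m(g)$ be the largest local degree of $g$ at a point of $X$.

**Lemma 2.** *Some $h\in S$ has $m(h)<\deg h$.*

*Proof.* For $h\in S$ of degree at least 2, let $Z(h)$ be the set of points of $X$ with exactly one $h$-preimage. By the Riemann–Hurwitz formula, $\#Z(h)\le2$. Also $Z(h\circ g)\subset Z(h)$ for $g\in S$. Choose $h$ minimizing $\#Z(h)$.

Suppose $a\in Z(h)$, and write $h^{-1}(a)=\{b\}$, so that $b\in X$. For every $g\in S$, minimality gives $a\in Z(h\circ g\circ h)$. Thus $g^{-1}(b)$ is a single point of $Z(h)$. So $b$ has a finite backward orbit, contradicting $b\in X$. Hence $Z(h)=\emptyset$, which means $m(h)<\deg h$. ∎

A Möbius map identifies $X$ with $\widehat{\mathbb C}$, $\mathbb C$ or $\mathbb C^*$. In the last two cases the elements of $S$ become polynomials or monomials $cz^{\pm k}$, respectively. Give $X$ the spherical metric, the metric $|dz|$ or the metric $|dz/z|$, accordingly. Its area measure $\mathsf A$ satisfies $C^{-1}\omega\le\mathsf A\le C\delta^{-4}\omega$.

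For a Borel set $E$, put $|E|=\min(1,\mathsf A(E\cap X))$. Then
$$\omega(E)\le C|E|,\qquad|B(a,r)|\le Cr^2\delta(a)^{-4}\quad(a\in X).\tag{7}$$
The second bound follows from the density estimate when $r\le\delta(a)/2$, and is trivial otherwise.

**Lemma 3.** *For each $g\in S$ there is $C_g\ge1$ such that $|g^{-1}(E)|\le C_g|E|^{1/m(g)}$ for all Borel sets $E$.*

*Proof.* We may assume $E\subset X$ and $0<\mathsf A(E)<1$. Let $|Dg|$ be the derivative norm in the metric of $X$, and put $m=m(g)$. By change of variables, for $t>0$,
$$\mathsf A(g^{-1}E)\le t^{-2}(\deg g)\,\mathsf A(E)+\mathsf A\{|Dg|<t\}.$$
If $m=1$, then in each of the three cases $|Dg|$ is bounded below by a positive constant. Take $t$ to be that constant.

If $m\ge2$, then either $X$ is compact or $g$ is a non-affine polynomial on $\mathbb C$. So $\{|Dg|\le1\}$ is compact. The zeros of $Dg$ have order at most $m-1$, so $\mathsf A\{|Dg|<t\}\le Ct^{2/(m-1)}$ for $t\le1$. Take $t=\mathsf A(E)^{(m-1)/2m}$. ∎

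Let $k$ be the length of a word representing the map in Lemma 2. Since $\sum_{|w|=k}p_w\deg g_w=d^k$, we have
$$1\le q:=\sum_{|w|=k}p_w\,m(g_w)<d^k .$$
Cut a word $w$ of length $n\ge1$ into blocks of length $k$ and at most one shorter block. Let $M_w$ be the product of the values of $m$ on the blocks. Then
$$\sum_{|w|=n}p_wM_w\le d^kq^{n/k}.$$
Apply Lemma 3 to each block and use (7). With $t_a=2\log(1/\delta(a))$ and a constant $C_2\ge1$, we get
$$\omega\big(g_w^{-1}B(a,e^{-t})\big)\le\min\big(1,\ C_2^n\,e^{-2(t-t_a)/M_w}\big).$$
Integrating over $t>0$ gives
$$\int\log\frac1{[g_w(z),a]}\,d\omega(z)\le t_a+\tfrac12M_w(1+n\log C_2).$$
Define
$$R_{n,a}=d^{-n}\sum_{|w|=n}p_w\log\frac1{[g_w,a]}\ \ge0 .$$
For any fixed $\rho\in(q^{1/k}/d,1)$, we have shown that
$$\|R_{n,a}\|_{L^1(\omega)}\le C\rho^n+2d^{-n}\log\frac1{\delta(a)}.\tag{8}$$

Finally, $dd^c\log[g,a]=g^*\delta_a-g^*\omega$, so
$$T^n\delta_a-\mu=dd^c(v_n-v-R_{n,a}).$$
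By (4), $\|v-v_n\|_\infty\le d^{-n}\|v\|_\infty$. Part (b) now follows from (8) by integrating by parts. ∎

## 5. Proof of Corollary D

**(a)** By (1), $P\ell=d\cdot(\ell+u)$. Hence $d^{-n}P^n\ell=\ell+v_n\to G$ uniformly. Since $\ell-\log^+|\cdot|$ is bounded, the formula for $G$ follows. All the maps fix $\infty$, and $u(\infty)=d^{-1}\sum p_i\log|\Lambda(g_i)|$. Summing the geometric series gives the formula for $F$.

For $a\in\mathbb C$,
$$d^{-n}\sum_{|w|=n}p_w\log|g_w-a|=\ell+v_n+d^{-n}\ell(a)-R_{n,a}.$$
So $G_a\le G$ everywhere. If $a\notin\mathcal E$, then (8) gives $\sum_n\|R_{n,a}\|_{L^1}<\infty$, and hence $G_a=G$ almost everywhere. As $G$ is continuous, $G_a^*=G$.

If $a\in\mathcal E$, then $g_w(z)-a=\Lambda(g_w)(z-a)^{\deg g_w}$ for all $w$. In that case $G_a^*=\log|z-a|+F\ne G$.

**(b)** By (a), $G\ge0$, and $G$ vanishes at points with bounded orbit. Also $\sum p_i\,G\circ g_i=d\cdot G$. So each $g_i$ maps $\{G=0\}$ into itself. This set is bounded, because $G-\ell$ is bounded. Hence its points have bounded orbits. In particular, the zero set of $G$ depends only on $S$.

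**(c)** Under (i), $J$ is compact in $\mathbb C$ and forward invariant, so $G=0$ on $J$ by (b).

Suppose $G$ is constant on $J\cap\mathbb C$. Then this set is bounded. Since $J$ has no isolated points, $\infty\notin J$. By Theorem A(b), $\mu$ is the classical equilibrium measure of $J$. Theorem B now gives (i), since for polynomials (ii) is a special case of (i).

**(d)** By Theorem A(b), the logarithmic energy of $\mu$ is $F-\int G\,d\mu$. This is at least $-\log\operatorname{cap}J$. Equality holds exactly when $\mu$ is the equilibrium measure, that is, exactly under (i).

Since $G\ge0$ is continuous and $\operatorname{supp}\mu=J$, we have $\int G\,d\mu=0$ exactly when $G=0$ on $J$. By (c), this too is equivalent to (i). ∎

**Example 4 (Theorem B needs finitely many generators).** Let $f(z)=4z(1-z)$. Its Brolin measure $\nu$ is the equilibrium measure of $[0,1]$, with density $1/(\pi\sqrt{x(1-x)})$.

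Choose $t$ uniformly in $(0,1]$. Let $\tau$ be the law of the map that equals $f(z/t)$ or $f((1-z)/t)$, each with probability $\frac12$. The normalized pull-backs of $\nu$ under these maps are the equilibrium measures of $[0,t]$ and $[1-t,1]$. Now
$$\int_x^1\frac{dt}{\pi\sqrt{x(t-x)}}=\frac2\pi\sqrt{\frac{1-x}x},$$
so $T\nu$ has density
$$\frac1\pi\Big(\sqrt{\frac{1-x}x}+\sqrt{\frac x{1-x}}\Big)=\frac1{\pi\sqrt{x(1-x)}} .$$
By Theorem A, $\mu=\nu$ is the classical equilibrium measure of $J=[0,1]$. But the Julia set of $f(z/t)$ lies in $[0,t]$, so the generators do not share a Julia set.
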